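\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=3.15cm,right=3.15cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\restatedname}{}
\newtheorem*{restatedinner}{\restatedname}
\newenvironment{restated}[2]
  {\renewcommand{\restatedname}{#1~\ref*{#2}}\begin{restatedinner}}
  {\end{restatedinner}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Pone}{\mathbb P^1}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Arg}{Arg}
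\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title[A direct construction on products with $S^4$]
{A Direct Construction of Complex Structures\\ on Products with $S^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Gao, Tang and Yan:
if $P$ is a fibre product of an even number of unit circle bundles of
holomorphic line bundles over a compact complex manifold, then $S^4\times P$
carries a complex structure. The case $P=\T^2$, which is Calabi's problem
in genus one, is proved along with the others and is not assumed.

The $(1,0)$-forms are written down on the standard smooth manifold
$S^4\times P$, in terms of one complex connection form for a circle action
on $S^4$. No degenerating family of tori has to be completed or glued, and
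no diffeomorphism type has to be recognized. The same formulas apply when
$P$ is a product of two Sasakian manifolds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

By a theorem of Borel and Serre \cite{BorelSerre1953}, an almost complex
sphere has dimension two or six, so $S^4$ is not almost complex. Products
are more flexible. The constructions of Hopf \cite{Hopf1948} and of Calabi
and Eckmann \cite{CalabiEckmann1953} make any product of two
odd-dimensional spheres a complex manifold, and Morimoto
\cite{Morimoto1963} did the same for any product of two normal almost
contact manifolds.

Calabi \cite{Calabi1958} observed that the product of $S^4$ with a closed
orientable surface is almost complex, and asked whether it can be complex.
The case of genus zero is treated in \cite{LiangLiuZhang2026,GuoFangLu2026},
following the construction of a complex structure on $S^6$ by Alp\"oge and
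Claude, for which see \cite{Engel2026}. Gao, Tang and Yan
\cite{GaoTangYan2026a} settled the case of genus one. In a sequel
\cite{GaoTangYan2026b} they obtained the theorem below, for which we give
a new proof. Throughout, $S^4$ has its standard smooth structure, and $S(L)$
denotes the bundle of unit vectors in a Hermitian line bundle $L$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $B$ be a compact connected complex manifold and let $s\ge1$. For
Hermitian holomorphic line bundles $L_1,\ldots,L_{2s}$ on $B$, put
\[
 P=S(L_1)\times_B\cdots\times_B S(L_{2s}).
\]
Then the smooth manifold $S^4\times P$ carries a complex structure.
\end{theorem}

The original proof occupies two papers. In \cite{GaoTangYan2026a}, a family
of complex two-tori over $\C^*$ is completed at $0$ and at $\infty$ by Tate
models, and the two completions are glued by a translation. The resulting
threefold is split smoothly as the product of $\T^2$ and a four-manifold,
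which is shown to be a homotopy sphere. In \cite{GaoTangYan2026b}, a
$(\C^*)^2$-action is extended over the singular fibres, the splitting is made
equivariant, and an associated bundle is formed. Both papers end with a theorem
of Hirsch, which replaces the homotopy sphere by $S^4$ inside a product.

We work on $S^4\times P$ from the start. The quotient of $S^4$ by the
suspended Hopf action is a three-sphere, on which we choose functions $a,b$
with $|a|^2+|b|^2=1$. Let $\nu$ be the standard contact form of this sphere,
and let $\vartheta$ be the complex one-form made from the Chern connections
of $L_1$ and $L_2$. Apart from forms pulled back from $P$, our $(1,0)$-forms are
\[
 b\,da-a\,db,\qquad
 b\vartheta+a(\beta-k\nu),\qquad
 a\bar\vartheta+b(\beta+k\nu).
\]
Here $k$ is a large constant and $\beta$ is a complex connection form for the
circle action. The form $\beta$ is singular at the two fixed points, but the
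exterior product of the three forms is smooth. Besides the vanishing of
$H^2_{\mathrm{dR}}(S^3)$, the proof uses only the disc theorem and the
Newlander--Nirenberg theorem. It uses no result of
\cite{GaoTangYan2026a,GaoTangYan2026b}.

The guiding geometry does come from \cite{GaoTangYan2026a}: one modifies the
twistor family of complex two-tori, which goes back to Blanchard
\cite{Blanchard1956}, so that it acquires nodes over two opposite points of
$\Pone$. The last two forms above are modelled on the period matrix of that
family; see Remark~\ref{rem:twistor}. The map $a/b:S^4\to\Pone$ is a version of
Matsumoto's torus fibration \cite{Matsumoto1982}, in the form described in
\cite[Section~8.4]{GompfStipsicz1999}. That fibration was used by Di Scala,
Kasuya and Zuddas \cite{DiScalaKasuyaZuddas2017} to construct non-K\"ahler
complex structures on $\R^4$. The singularities of $\beta$ and the additive
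constant $k$ are suggested by the Gibbons--Hawking ansatz
\cite{GibbonsHawking1978}. A variant of this ansatz over $S^3$, with poles of
opposite signs on two Hopf fibres, occurs in the work of Bru\`e, Naber and
Semola on Ricci curvature \cite{BrueNaberSemola2025}. Combining two connection
forms into one complex form is the familiar device behind
\cite{CalabiEckmann1953,Morimoto1963}.

The applications of Theorem~\ref{thm:main} to compact Lie groups, Stiefel
manifolds, lens spaces and moment-angle manifolds in \cite{GaoTangYan2026b}
depend only on its statement, and we do not repeat them. Our argument does not
need $P$ to be a torus bundle, and so it also gives the following.

\begin{corollary}[Sasakian factors]\label{cor:sasakian}
If $M_1$ and $M_2$ are Sasakian manifolds, then $S^4\times M_1\times M_2$
carries a complex structure.
\end{corollary}

In Section~\ref{sec:connection} we choose the functions $a,b$ and construct
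$\beta$. The main theorem is proved in Section~\ref{sec:main-proof}, and the
corollary in Section~\ref{sec:sasakian}.

\section{The orbit map and a connection form}\label{sec:connection}

This section concerns $S^4$ alone. We first identify the orbit space of a
circle action with the unit sphere of $\C^2$, in a prescribed way near the two
fixed points. We then construct a connection form whose curvature is divisible
by $b\,da-a\,db$.

\subsection{Coordinates on the orbit space}

Write
\[
 S^4=\{(z,w,t)\in\C^2\times\R:|z|^2+|w|^2+t^2=1\},\qquad
 N_\pm=(0,0,\pm1).
\]
The pair $(z,w)$ is a chart near each of the poles $N_\pm$. Let $\xi$ be the
generator of the circle action $(z,w,t)\mapsto(e^{i\phi}z,e^{-i\phi}w,t)$.
The invariant functions
\[
 u=2zw,\qquad m=|z|^2-|w|^2,\qquad \tau=t\sqrt{2-t^2}
\]
satisfy $|u|^2+m^2=(1-t^2)^2=1-\tau^2$. They define a smooth map
$p=(u,m,\tau)$ from $S^4$ to the unit sphere $\Sigma\subset\C\times\R^2$. Put
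\[
 n_\pm=p(N_\pm),\qquad
 S^4_\circ=S^4\setminus\{N_+,N_-\},\qquad
 \Sigma_\circ=\Sigma\setminus\{n_+,n_-\}.
\]
Under the obvious identifications $S^4_\circ\cong S^3\times(-1,1)$ and
$\Sigma_\circ\cong S^2\times(-1,1)$, the map $p$ is the product of a Hopf map
and the diffeomorphism $t\mapsto\tau$. So on $S^4_\circ$ it is a submersion
with $\ker dp=\R\xi$. We omit pullbacks from the notation, and write $\Log$
and $\Arg$ for the principal branches.

\begin{lemma}\label{lem:coordinates}
There is a diffeomorphism $(a,b)$ from $\Sigma$ to the unit sphere
$S^3\subset\C^2$ such that, with $q=a/b$,
\begin{equation}\label{eq:coordinates}
 (q,\Arg b)=(u,m)\ \text{ near }n_+,\qquad
 (1/q,\Arg a)=(u,-m)\ \text{ near }n_-.
\end{equation}
In particular, $(a,b)$ equals $(0,1)$ at $n_+$ and $(1,0)$ at $n_-$.
\end{lemma}

\begin{proof}
On $\Sigma$, consider the charts $(u,m)$ centred at $n_+$ and $(u,-m)$ centred
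at $n_-$. The rotation $(u,m,\tau)\mapsto(u,-m,-\tau)$ interchanges them, so
they determine the same orientation. On $S^3$, the charts $(a/b,\Arg b)$
centred at $(0,1)$ and $(b/a,\Arg a)$ centred at $(1,0)$ are interchanged by
the rotation $(a,b)\mapsto(b,a)$. They too determine the same orientation.

The disc theorem \cite[Chapter~8, Section~3]{Hirsch1976} implies the following.
If $f_1,f_2$ and $g_1,g_2$ are orientation-preserving embeddings of the closed
three-disc in two oriented standard three-spheres, each pair having disjoint
images, then some diffeomorphism $H$ between the spheres satisfies
$H\circ f_j=g_j$ for $j=1,2$. Apply this to the inverses of the four charts,
restricted to a small disc about the origin.
\end{proof}

Fix such functions $a,b$, and define one-forms on $\Sigma$ by
\[
 \sigma=b\,da-a\,db,\qquad \nu=-i(\bar a\,da+\bar b\,db).
\]
The form $\nu$ is real, since $|a|^2+|b|^2=1$. We have
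$da=\bar b\sigma+ia\nu$ and $db=-\bar a\sigma+ib\nu$, so
$\sigma,\bar\sigma,\nu$ is a complex coframe on $\Sigma$. Therefore, on
$S^4_\circ$, these three forms are a basis of the annihilator of $\xi$.
Two one-forms will be called congruent, written $\equiv$, if at each point
their difference is a linear combination of $\sigma$ and $\bar\sigma$.

Where $b\ne0$, substituting $a=qb$ gives
\begin{equation}\label{eq:nu}
 \sigma=b^2dq,\qquad i\nu=\frac{db}{b}+\bar ab\,dq,\qquad
 d\nu=-i\,d(\bar ab)\wedge dq.
\end{equation}
In particular $\nu\equiv d\arg b$ there. By symmetry, $\sigma=-a^2d(1/q)$ and
$\nu\equiv d\arg a$ where $a\neq0$. Hence \eqref{eq:coordinates} gives
\begin{equation}\label{eq:near-poles}
 \sigma=b^2du,\quad\nu\equiv dm\ \text{ near }n_+;\qquad
 \sigma=-a^2du,\quad\nu\equiv-dm\ \text{ near }n_-.
\end{equation}
As forms on $S^4$, both $du=2(w\,dz+z\,dw)$ and $\sigma$ vanish at $N_\pm$.

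\subsection{The connection form}

We start from an explicit form with the required behaviour at the poles, and
correct it by a smooth form on $\Sigma$.

\begin{proposition}\label{prop:beta}
There is a smooth complex one-form $\beta$ on $S^4_\circ$ with the following
properties.
\begin{enumerate}
\item[(i)] $\beta(\xi)=i$, and $d\beta$ is divisible by $dq$ where $ab\ne0$.
\item[(ii)] The form $\sigma\wedge\beta$ extends smoothly to $S^4$, with value
$\mp2\,dz\wedge dw$ at $N_\pm$.
\item[(iii)] $\re\beta\equiv V\nu$ for a smooth real function $V$ on
$S^4_\circ$ which tends to $\pm\infty$ at $N_\pm$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a smooth function $\chi:\R\to[0,1]$ with $\chi(x)=1$ for $x\ge1$ and
$\chi(x)+\chi(-x)=1$ for all $x$.

\step{Step 1. A model form.}
The function $\lambda=\chi(m/|u|)$ extends smoothly to $\Sigma_\circ$, being
locally constant near $\{u=0\}$. On $S^4_\circ$ it equals $0$ near $\{z=0\}$
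and $1$ near $\{w=0\}$. Thus
\[
 \beta_0=\lambda\,\frac{dz}{z}-(1-\lambda)\,\frac{dw}{w}
\]
is smooth on $S^4_\circ$, and
\begin{equation}\label{eq:model}
 \beta_0(\xi)=i,\qquad du\wedge\beta_0=-2\,dz\wedge dw,\qquad
 d\beta_0=F_0:=d\lambda\wedge\frac{du}{u}.
\end{equation}
Note that $F_0$ is a smooth closed form on $\Sigma_\circ$.

\step{Step 2. The curvature.}
We find a closed form $F$ on $\Sigma_\circ$ which agrees with $F_0$ near $n_\pm$
and is divisible by $dq$. Set
\begin{align*}
 h_+&=\chi\Bigl(\frac{\Arg b}{|q|}\Bigr)-\frac{\Log b}{2\pi i}
   &&\text{on }\{0<|q|<1\},\\
 h_-&=\chi\bigl(|q|\Arg a\bigr)-\frac{\Log a}{2\pi i}
   &&\text{on }\{1<|q|<\infty\}.
\end{align*}
Both functions are smooth. Indeed, near the branch cut the first term is $1$ on
one side and $0$ on the other, and the jump of the logarithm cancels this jump.
Using cut-off functions of $|q|$, choose a smooth function $h$ on $\{ab\ne0\}$
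which equals $h_+$ for $|q|<1/2$ and $h_-$ for $|q|>2$. Define a closed form on
$\{ab\ne0\}$ by
\[
 F=\Bigl(dh+\frac1{2\pi i}\frac{db}{b}\Bigr)\wedge\frac{dq}{q}.
\]
Since $da/a-db/b=dq/q$, we have
\begin{equation}\label{eq:F-ends}
 F=\begin{cases}
 d\bigl[\chi(\Arg b/|q|)\bigr]\wedge dq/q,&0<|q|<1/2,\\[2pt]
 d\bigl[\chi(|q|\Arg a)\bigr]\wedge dq/q,&2<|q|<\infty,
 \end{cases}
\end{equation}
where the right side is read as zero along the branch cuts.

Near a point of the circle $\{a=0\}$ other than $n_+$ we have
$\lvert\Arg b\rvert>|q|$, so $F$ vanishes there by \eqref{eq:F-ends}. Likewise
$F$ vanishes near each point of $\{b=0\}$ other than $n_-$. Thus $F$ extends by
zero to a smooth closed form on $\Sigma_\circ$. Near $n_+$, equations
\eqref{eq:coordinates} and \eqref{eq:F-ends} give $F=F_0$. Near $n_-$ they give
\[
 F=d(1-\lambda)\wedge\Bigl(-\frac{du}{u}\Bigr)=F_0 .
\]

\step{Step 3. The correction.}
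The difference $F-F_0$ extends by zero to a smooth closed two-form on the
three-sphere $\Sigma$. Hence $F-F_0=d\kappa$ for a smooth complex one-form
$\kappa$ on all of $\Sigma$. Put
\[
 \beta=\beta_0+\kappa .
\]
Then $\beta(\xi)=i$ and $d\beta=F$, which proves (i). By \eqref{eq:near-poles}
and \eqref{eq:model},
\[
 \sigma\wedge\beta=\sigma\wedge\kappa+
 \begin{cases}
 -2b^2\,dz\wedge dw&\text{near }N_+,\\
 \phantom{-}2a^2\,dz\wedge dw&\text{near }N_-.
 \end{cases}
\]
The term $\sigma\wedge\kappa$ is smooth on $S^4$ and vanishes at the poles, so
(ii) follows.

Finally, $\re\beta$ annihilates $\xi$, so $\re\beta\equiv V\nu$ for a unique
smooth real function $V$. On a punctured neighbourhood of either pole,
$du\equiv0$, and therefore
\[
 dz-z\beta_0=\frac{1-\lambda}{2w}\,du\equiv0,\qquad
 dw+w\beta_0=\frac{\lambda}{2z}\,du\equiv0.
\]
It follows that
\[
 dm=2\re(\bar z\,dz-\bar w\,dw)\equiv2(|z|^2+|w|^2)\re\beta_0 .
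\]
The coefficient of $\nu$ in $\re\kappa$ is a smooth function on $\Sigma$, hence
bounded. By \eqref{eq:near-poles},
\[
 V=\pm\frac1{2(|z|^2+|w|^2)}+O(1)\qquad\text{near }N_\pm,
\]
which proves (iii).
\end{proof}

\section{Proof of the main theorem}\label{sec:main-proof}

We now combine $\beta$ with one-forms on $P$.

\begin{restated}{Theorem}{thm:main}
Let $B$ be a compact connected complex manifold and let $s\ge1$. For
Hermitian holomorphic line bundles $L_1,\ldots,L_{2s}$ on $B$, put
\[
 P=S(L_1)\times_B\cdots\times_B S(L_{2s}).
\]
Then the smooth manifold $S^4\times P$ carries a complex structure.
\end{restated}

We first isolate the two properties of $P$ that are needed and construct the
complex structure from them. We then verify these properties with the Chern
connections.

\subsection{The $(1,0)$-forms}

Write $T^*_\C M$ for the complexified cotangent bundle of a smooth manifold $M$.
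An almost complex structure on $M$ is the same as a smooth subbundle
$\cT\subset T^*_\C M$, its bundle of $(1,0)$-forms, with
$T^*_\C M=\cT\oplus\overline{\cT}$. By the Newlander--Nirenberg theorem
\cite{NewlanderNirenberg1957}, it comes from a complex structure if, for every
local section $\alpha$ of $\cT$, the form $d\alpha$ lies in the ideal generated
by $\cT$. This says that the $(0,2)$-part of $d\alpha$ vanishes. By continuity
it suffices to check this on a dense open set, and by the Leibniz rule it
suffices to check it on local frames.

\begin{proposition}\label{prop:criterion}
Let $P$ be a smooth manifold with a smooth complex subbundle $E\subset T^*_\C P$
and a nowhere vanishing complex one-form $\vartheta$ such that
\begin{enumerate}
\item[(a)] $T^*_\C P=E\oplus\overline E\oplus\C\vartheta\oplus\C\bar\vartheta$;
\item[(b)] the ideal generated by $E$ contains $d\vartheta$, $d\bar\vartheta$,
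and $d\varepsilon$ for every local section $\varepsilon$ of $E$.
\end{enumerate}
Then $S^4\times P$ carries a complex structure.
\end{proposition}

\begin{proof}
Take $\beta$ and $V$ from Proposition~\ref{prop:beta}. The function
$|b|^2-|a|^2$ equals $\pm1$ at $N_\pm$, so $(|b|^2-|a|^2)V$ tends to $+\infty$
at both poles. It is therefore bounded below on $S^4_\circ$, and we can fix a
real constant $k$ with
\begin{equation}\label{eq:k}
 k+(|b|^2-|a|^2)V>0\qquad\text{on }S^4_\circ .
\end{equation}
On $S^4_\circ\times P$, define
\begin{equation}\label{eq:forms}
 \omega_1=b\vartheta+a(\beta-k\nu),\qquad
 \omega_2=a\bar\vartheta+b(\beta+k\nu),
\end{equation}
and let $\cT$ be the span of $\sigma,\omega_1,\omega_2$ and $E$. If $E$ has
rank $r$, then $\dim_\R(S^4\times P)=2(r+3)$.

\step{Step 1. Independence away from the poles.}
At each point, $\cT+\overline{\cT}$ contains $\sigma$, $\bar\sigma$ and the
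two forms
\begin{align}
 \bar b\,\omega_2-a\,\bar\omega_1
   &=k\nu+(|b|^2-|a|^2)\re\beta+i\im\beta,\label{eq:first}\\
 \bar b\,\omega_1+a\,\bar\omega_2
   &=\vartheta+2a\bar b\re\beta.\label{eq:second}
\end{align}
Being closed under conjugation, it contains the real and imaginary parts of
\eqref{eq:first}. By \eqref{eq:k}, the real part is congruent to a nonzero
multiple of $\nu$. So $\cT+\overline{\cT}$ contains
$\sigma,\bar\sigma,\nu,\im\beta$, and these span $T^*_\C S^4_\circ$ because
$\im\beta(\xi)=1$. By \eqref{eq:second} it then contains $\vartheta$ and
$\bar\vartheta$, and by (a) it is the whole complexified cotangent space.
Since $\cT$ is spanned by $r+3$ forms, these forms are independent and the sum
$\cT+\overline{\cT}$ is direct.

\step{Step 2. Extension over the poles.}
Put $\Omega=\sigma\wedge\omega_1\wedge\omega_2$. For a local nonvanishing section
$\Psi$ of $\Lambda^rE$, Step~1 shows that
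\begin{equation}\label{eq:kernel}
 \cT=\{\alpha:\alpha\wedge\Omega\wedge\Psi=0\}
\end{equation}
on $S^4_\circ\times P$. Expanding \eqref{eq:forms} gives
\[
 \Omega=(\sigma\wedge\beta)\wedge
   (a^2\bar\vartheta-b^2\vartheta+2kab\,\nu)
 +\sigma\wedge(b\vartheta-ka\nu)\wedge(a\bar\vartheta+kb\nu).
\]
By Proposition~\ref{prop:beta}(ii), this form extends smoothly to $S^4\times P$.
Since $\sigma$ vanishes at the poles, where $(a,b)$ is $(0,1)$ or $(1,0)$, we
obtain
\[
 \Omega=\begin{cases}
 2\,dz\wedge dw\wedge\vartheta&\text{at points of }\{N_+\}\times P,\\
 2\,dz\wedge dw\wedge\bar\vartheta&\text{at points of }\{N_-\}\times P.
 \end{cases}
\]
Use \eqref{eq:kernel} to define $\cT$ at these points as well. There it is
spanned by $dz$, $dw$, $E$ and one of $\vartheta,\bar\vartheta$, so it has rank
$r+3$ and is complementary to its conjugate. Now $\cT$ is locally the kernel of
a smooth bundle map of constant rank. It is thus a smooth subbundle, and defines
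an almost complex structure on all of $S^4\times P$.

\step{Step 3. Integrability.}
On the dense open set where $ab\ne0$, dividing by powers of $b$ shows that $\cT$
is spanned by $E$ and the three forms
\[
 dq,\qquad \vartheta+q(\beta-k\nu),\qquad q\bar\vartheta+\beta+k\nu .
\]
Their exterior derivatives are
\[
 0,\qquad
 d\vartheta+dq\wedge(\beta-k\nu)+q(d\beta-k\,d\nu),\qquad
 dq\wedge\bar\vartheta+q\,d\bar\vartheta+d\beta+k\,d\nu .
\]
Both $d\beta$ and $d\nu$ are divisible by $dq$, by
Proposition~\ref{prop:beta}(i) and \eqref{eq:nu}. By (b), the forms $d\vartheta$,
$d\bar\vartheta$ and the derivatives of sections of $E$ lie in the ideal
generated by $E$. All the derivatives therefore lie in the ideal generated by
$\cT$, and the Newlander--Nirenberg theorem applies.
\end{proof}

\begin{remark}\label{rem:twistor}
In \eqref{eq:forms}, put $\vartheta=dx_1+i\,dx_3$, and formally replace $k\nu$
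by $dx_2$ and $\beta$ by $i\,dx_4$. The coefficients of $\omega_1/b$ and
$\omega_2/b$ then become the rows of
\[
 \begin{pmatrix}1&-q&i&iq\\ q&1&-iq&i\end{pmatrix},
\]
the twistor period matrix from which \cite{GaoTangYan2026a} starts. In our
proof, the curvature of $\beta$ takes the place of the monodromy introduced
there, and Step~2 takes the place of the Tate completions.
\end{remark}

\subsection{An even number of line bundles}

It remains to find $E$ and $\vartheta$ on the fibre product.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta_j$ be the real Chern connection form on $S(L_j)$, that is, the
restriction of the form $\im\partial\log\|\cdot\|^2$ defined on the complement
of the zero section of $L_j$. If $e$ is a local holomorphic frame of $L_j$ and
$\zeta$ is the corresponding fibre coordinate, then
\[
 \theta_j=d\arg\zeta+\im\partial\log\|e\|^2,\qquad
 d\theta_j=i\partial\bar\partial\log\|e\|^2 .
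\]
Thus $\theta_1,\ldots,\theta_{2s}$ restrict to a coframe on each fibre of
$P\to B$, and each $d\theta_j$ is pulled back from a $(1,1)$-form on $B$.

Set $\vartheta=\theta_1+i\theta_2$. Let $E$ be spanned by the $(1,0)$-forms of
$B$ and the forms $\theta_{2j-1}+i\theta_{2j}$ for $2\le j\le s$. Condition (a)
of Proposition~\ref{prop:criterion} is then clear. The $(1,0)$-forms of $B$ are
locally spanned by the differentials of holomorphic coordinates. These
differentials are closed, and every $d\theta_j$ lies in the ideal they generate.
This gives condition (b), and the theorem follows from
Proposition~\ref{prop:criterion}.
\end{proof}

\section{Sasakian factors}\label{sec:sasakian}

Proposition~\ref{prop:criterion} involves neither compactness nor a group
action on $P$. We apply it to a product of two Sasakian manifolds, whose Reeb
orbits need not be closed.

\begin{restated}{Corollary}{cor:sasakian}
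If $M_1$ and $M_2$ are Sasakian manifolds, then $S^4\times M_1\times M_2$
carries a complex structure.
\end{restated}

\begin{proof}
Let $\eta_j$ be the contact form of $M_j$. Its Reeb foliation is transversely
K\"ahler, with transverse K\"ahler form a constant multiple of $d\eta_j$
\cite[Chapter~7]{BoyerGalicki2008}. Let $E_j$ be spanned by the differentials of
local transverse holomorphic coordinates. Then
$T^*_\C M_j=E_j\oplus\overline{E_j}\oplus\C\eta_j$, the bundle $E_j$ is locally
spanned by closed forms, and $d\eta_j$ lies in the ideal generated by $E_j$.
So Proposition~\ref{prop:criterion} applies to $P=M_1\times M_2$, with
$E=E_1\oplus E_2$ and $\vartheta=\eta_1+i\eta_2$.
\end{proof}

\medskip
\noindent\textbf{AI disclosure.}
The argument was found, and the paper written, by an AI system.

\begin{thebibliography}{99}

\bibitem{Blanchard1956}
A.~Blanchard, \emph{Sur les vari\'et\'es analytiques complexes},
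Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{73} (1956), 157--202.

\bibitem{BorelSerre1953}
A.~Borel and J.-P.~Serre, \emph{Groupes de Lie et puissances r\'eduites de
Steenrod}, Amer. J. Math. \textbf{75} (1953), 409--448.

\bibitem{BoyerGalicki2008}
C.~P.~Boyer and K.~Galicki, \emph{Sasakian Geometry},
Oxford University Press, 2008.

\bibitem{BrueNaberSemola2025}
E.~Bru\`e, A.~Naber and D.~Semola, \emph{Compact manifolds with unbounded
nilpotent fundamental groups and positive Ricci curvature},
arXiv:2504.09603, 2025.

\bibitem{Calabi1958}
E.~Calabi, \emph{Construction and properties of some $6$-dimensional almost
complex manifolds}, Trans. Amer. Math. Soc. \textbf{87} (1958), 407--438.

\bibitem{CalabiEckmann1953}
E.~Calabi and B.~Eckmann, \emph{A class of compact, complex manifolds which are
not algebraic}, Ann. of Math. (2) \textbf{58} (1953), 494--500.

\bibitem{DiScalaKasuyaZuddas2017}
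A.~J.~Di Scala, N.~Kasuya and D.~Zuddas, \emph{Non-K\"ahler complex structures
on $\R^4$}, Geom. Topol. \textbf{21} (2017), 2461--2473.

\bibitem{Engel2026}
P.~Engel, \emph{Complex structures on $S^6$}, arXiv:2609.38442, 2026.

\bibitem{GaoTangYan2026a}
M.~Gao, Z.~Z.~Tang and W.~J.~Yan, \emph{A complex structure on $\T^2\times S^4$:
the genus-one case of Calabi's problem}, arXiv:2610.06067, 2026.

\bibitem{GaoTangYan2026b}
M.~Gao, Z.~Z.~Tang and W.~J.~Yan, \emph{Complex structures on products with
$S^4$}, arXiv:2611.29987, 2026.

\bibitem{GibbonsHawking1978}
G.~W.~Gibbons and S.~W.~Hawking, \emph{Gravitational multi-instantons},
Phys. Lett. B \textbf{78} (1978), 430--432.

\bibitem{GompfStipsicz1999}
R.~E.~Gompf and A.~I.~Stipsicz, \emph{$4$-Manifolds and Kirby Calculus},
Graduate Studies in Mathematics, vol.~20, American Mathematical Society, 1999.

\bibitem{GuoFangLu2026}
S.~Guo, E.~X.~Fang and J.~Lu, \emph{A complex structure on $S^2\times S^4$},
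arXiv:2609.05504, 2026.

\bibitem{Hirsch1976}
M.~W.~Hirsch, \emph{Differential Topology},
Graduate Texts in Mathematics, vol.~33, Springer, 1976.

\bibitem{Hopf1948}
H.~Hopf, \emph{Zur Topologie der komplexen Mannigfaltigkeiten}, in Studies and
Essays Presented to R.~Courant, Interscience, 1948, 167--185.

\bibitem{LiangLiuZhang2026}
R.~Liang, C.~Liu and Y.~Zhang, \emph{Remarks on the complex structures on
$\mathbb P^3$ and $S^2\times S^4$}, arXiv:2608.29651, 2026.

\bibitem{Matsumoto1982}
Y.~Matsumoto, \emph{On $4$-manifolds fibered by tori},
Proc. Japan Acad. Ser. A Math. Sci. \textbf{58} (1982), 298--301.

\bibitem{Morimoto1963}
A.~Morimoto, \emph{On normal almost contact structures},
J. Math. Soc. Japan \textbf{15} (1963), 420--436.

\bibitem{NewlanderNirenberg1957}
A.~Newlander and L.~Nirenberg, \emph{Complex analytic coordinates in almost
complex manifolds}, Ann. of Math. (2) \textbf{65} (1957), 391--404.

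\end{thebibliography}

\end{document}
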